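\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calD{\mathcal D}
\def\calH{\mathcal H}
\def\calK{\mathcal K}
\def\calN{\mathcal N}
\def\calQ{\mathcal Q}
\def\a{\alpha}
\def\ve{\varepsilon}
\def\e{\mathbf e}
\def\med{\mathbf{med}}
\def\reg{\operatorname{\Sigma^*}}
\def\ds{\mathsf s}

\begin{document}

\title[Resurgence and integrality]{Resurgence and integrality of power series of Kontsevich-Zagier type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
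Costin and Garoufalidis proved that the radial limits of the median Borel sum
of the Kontsevich-Zagier series are the values of the series at roots of unity.
They conjectured the same for all knots and homology spheres. Their proof and
its later extensions start from a ``strange identity'' with a partial theta
series. We remove this hypothesis. Take any element of the Habiro ring whose
Borel transform is a sum of square root singularities, with arbitrary summable
coefficients, along finitely many sequences $\pi^2n^2/\beta$ with $\beta$
algebraic. We prove that the singularities lie in $\pi^2\BQ$, and that the
median sum recovers the values at roots of unity if and only if none of them is
negative. In that case a strange identity holds to all orders and, if there is
a singularity at all, nontangential limits exist at the rational points only.
We also show that squares cannot be replaced by an arithmetic progression, and
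that the full conjecture is false: it fails for the figure-eight knot.
\end{abstract}

\maketitle
\tableofcontents

\section{Quantum invariants and their median sums}

\subsection{Introduction}

The Kontsevich-Zagier series
$$
f(q)=\sum_{n=0}^\infty (q)_n, \qquad (q)_n=(1-q)\cdots(1-q^n),
$$
has a divergent Taylor series at $q=1$ and a value at each root of unity.
The main theorem of Costin and Garoufalidis \cite{CG} passes from the former to
the latter by Borel summation. Its first half says that the Borel transform is
resurgent; it has square root singularities at points $\pi^2n^2/6$. Its second
half computes the radial limits of the median sum, using Zagier's identity
\cite{Za} between $f$ and the half-derivative of the Dedekind eta function.

We show that the second half follows from the first, for every element of the
Habiro ring. Once the singularities are known to have this shape, integrality
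forces their coefficients to come from a theta series. We then give two
counterexamples that mark the limits of this phenomenon.

\subsection{Invariants in the Habiro ring}

The {\em Habiro ring} is $\calH=\varprojlim \BZ[q]/((q)_n)$; see \cite{Ha1}.
Its elements have a Taylor series at every root of unity. A {\em knotted
object} $\calK$ is a knot or an integer homology sphere. Its Kashaev or
Witten-Reshetikhin-Turaev invariants are the values of an element
$\Phi_\calK\in\calH$; see \cite{HL,Ha2}. For instance,
$$
\Phi_{3_1}(q)=qf(q), \qquad
\Phi_{4_1}(q)=\sum_{n=0}^\infty\prod_{k=1}^n(1-q^k)(1-q^{-k}).
$$
Throughout, $\e(z)=e^{2\pi iz}$ and
$$
q=e^{-1/x}=\e(\tau), \qquad x=-\frac1{2\pi i\tau}.
$$
To $\Phi\in\calH$ and $c\in\BQ$ we attach a formal series and its
{\em Borel transform}:
\begin{equation}
\label{eq.FG}
F(x)=q^c\Phi(q)=\sum_{k=0}^\infty\frac{a_k}{x^k}, \qquad
G(p)=\sum_{k=0}^\infty a_{k+1}\frac{p^k}{k!}.
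\end{equation}
The {\em lateral sums} are $S^\pm(x)=a_0+\int_0^\infty e^{-xp}G(p)\,dp$, where
the path passes above, respectively below, the singularities on the positive
axis. As in \cite{CG}, the {\em median sum} is $S^\med=(S^++S^-)/2$.

\subsection{The conjecture and earlier work}

\begin{conjecture}[Costin-Garoufalidis]
\label{conj.1}
Let $\Phi=\Phi_\calK$ for a knotted object $\calK$.
\begin{itemize}
\item[(a)] $G$ is resurgent.
\item[(b)] $S^\med$ is analytic for $\Re(x)>0$, and has radial limits at the
rational multiples of $1/(2\pi i)$ on its natural boundary.
\item[(c)] These limits are given by
\begin{equation}
\label{eq.limit}
S^\med\Big(-\frac1{2\pi i\a}\Big)=\e(c\a)\,\Phi(\e(\a))
\qquad(\a\in\BQ,\ \a\ne0).
\end{equation}
\end{itemize}
\end{conjecture}

The factor $q^c$ is only a normalization. The theorem of \cite{CG} is the case
$\Phi=f$, $c=1/24$, for which
\begin{equation}
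\label{eq.trefoil}
G(p)=\frac{3\pi}{2\sqrt2}\sum_{n=1}^\infty
\Big(\frac{12}n\Big)\frac{n}{(\pi^2n^2/6-p)^{5/2}}.
\end{equation}

Crew, Fantini, Goswami, Osburn and Wheeler \cite{CFGOW} extended it to elements
of $\calH$ that are assumed to satisfy a certain kind of {\em strange identity},
that is, to agree with a partial theta series to all orders at every root of
unity. They deduced Conjecture \ref{conj.1} for two families of torus knots.
Strange identities are now known for all torus knots \cite{T}; see also
\cite{HK}. Han, Li, Sauzin and Sun \cite{HLSS} described the resurgence and
median summation of partial theta series with periodic coefficients. For Seifert
manifolds see \cite{LZ,GMP,AM}. In all these works an explicit partial theta
series or trigonometric generating function is given at the outset.

For $4_1$ and $5_2$, Fantini and Wheeler \cite{FW} proved resurgence of the
series attached to the nontrivial flat connections. Garoufalidis, Gu, Mari\~no
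and Wheeler \cite{GGMW}, following Garoufalidis and Zagier \cite{GZ}, conjectured
a formula for the Kashaev invariant in which those series appear along with $F$.
Their formula suggests that \eqref{eq.limit} fails for hyperbolic knots. We are
not aware of an earlier proof of this for any such knot.

\section{The range of validity of Conjecture \ref{conj.1}}

\subsection{Borel transforms of quadratic type}

The following definition keeps the shape of \eqref{eq.trefoil} and forgets its
coefficients. It is modelled on the square root branched functions of \cite{CG}.

\begin{definition}
\label{def.quad}
$G$ is of {\em quadratic type} if
\begin{equation}
\label{eq.quad}
G(p)=G_0(p)+\sum_{\eta\in\calN}\sum_{j=1}^J
c_{\eta,j}\Big(1-\frac p\eta\Big)^{-j-1/2},
\qquad \sum_{\eta,j}|c_{\eta,j}|<\infty,
\end{equation}
where $G_0$ is entire and $O(e^{C\sqrt{|p|}})$ for some $C$, and $\calN$ is a
finite union of sets $\{\pi^2n^2/\beta \mid n\ge1\}$ with $\beta\in\BC^*$
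algebraic.
\end{definition}

Such a function is resurgent, and its singularities are those $\eta$ for which
some $c_{\eta,j}\neq0$. The $c_{\eta,j}$ are complex numbers, and we assume
nothing about them except summability. The Borel transforms computed in
\cite{CG} and \cite{CFGOW} are of quadratic type.

\subsection{Statement of the results}

\begin{theorem}
\label{thm.1}
Let $\Phi\in\calH$ and $c\in\BQ$, and suppose that $G$ is of quadratic type.
\begin{itemize}
\item[(a)] Every singularity of $G$ is a rational multiple of $\pi^2$.
\item[(b)] $S^\med$ is analytic for $\Re(x)>0$ and has a nontangential limit at
$-1/(2\pi i\a)$ for every rational $\a\ne0$.
\item[(c)] Equation \eqref{eq.limit} holds for all rational $\a\neq0$ if and only
if $G$ has no singularity on the negative real axis.
\end{itemize}
\end{theorem}

In the favorable case we can identify the median sum and describe it at every
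boundary point. A {\em quasi-polynomial} of period $A$ is a function
$\psi:\BZ\to\overline\BQ$ given by a finite sum
$\psi(n)=\sum_{\nu\ge0} n^\nu\chi_\nu(n)$ with each $\chi_\nu$ of period $A$.

\begin{theorem}
\label{thm.2}
In the setting of Theorem \ref{thm.1}, suppose that $G$ has no negative
singularity.
\begin{itemize}
\item[(a)] There are an integer $M\geq1$, a Laurent polynomial $L$, a finite set
$\calD$ of positive squarefree integers and odd quasi-polynomials $\psi_d$ with
$$
S^\med(x)=L(q^{1/M})+\sum_{d\in\calD}\sum_{n=1}^\infty\psi_d(n)\,q^{dn^2/M}.
$$
\item[(b)] As $\tau\to\a\in\BQ$ nontangentially, $S^\med$ is asymptotic to all
orders to the Taylor series of $\e(c\tau)\Phi(\e(\tau))$ at $\a$.
\item[(c)] If $G$ is not entire and $\a$ is real and irrational, then $S^\med$ is
unbounded in every Stolz angle at $-1/(2\pi i\a)$. In particular $\Re(x)=0$ is a
natural boundary.
\end{itemize}
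\end{theorem}

Thus a strange identity, which is the hypothesis of \cite{CFGOW}, becomes a
conclusion. Conjecture \ref{conj.1} is thereby decided for every knotted object
whose Borel transform is of quadratic type and not entire.

It is natural to ask whether square root singularities on any discrete set of
positive rational multiples of $\pi^2$ would suffice. They do not.

\begin{theorem}
\label{thm.3}
There is $\Phi\in\calH$ whose Borel transform, with $c=0$, is
$$
G(p)=\sum_{n=1}^\infty c_n\Big(1-\frac{120\,p}{\pi^2n}\Big)^{-3/2},
\qquad\sum_n|c_n|<\infty,
$$
and whose median sum has no finite radial limit at $\a=1/480$.
\end{theorem}

Nor can the hypothesis on $G$ be dropped for knots. To make this independent of
the choice of an average, we isolate the two properties of summation that we use.

\begin{definition}
\label{def.adm}
A function $S$, analytic for $\Re(x)>0$, is an {\em admissible sum} of $F$ if:
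\begin{itemize}
\item[(S1)] $S(x)=O(e^{|\Im(x)|})$ on each vertical line sufficiently far to the
right;
\item[(S2)] every finite relation $\sum_jA_j(x)F(x+ij/(2\pi))=C(x)$, with $A_j$
and $C$ convergent Laurent series in $1/x$, holds for large $\Re(x)$ with $S$ in
place of $F$.
\end{itemize}
\end{definition}

If the lateral Laplace integrals exist and $S^\med$ continues to $\Re(x)>0$, then
$S^\med$ is admissible; see Section \ref{sub.adm}.

\begin{theorem}
\label{thm.4}
Conjecture \ref{conj.1} is false for the knot $4_1$. More precisely, if $S$ is an
admissible sum of $\Phi_{4_1}(e^{-1/x})$, then for infinitely many integers $N>0$
it does not have a radial limit of modulus $\Phi_{4_1}(\e(1/N))$ at
$x=-N/(2\pi i)$.
\end{theorem}

Here radial limits are taken along horizontal lines in the $x$-plane.

\subsection{Plan of the proof}

In Section \ref{sec.R} we trade $G$ for a meromorphic function $R$, by the
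Gaussian transform that is standard in this subject \cite{LZ,GMP,HLSS}. The
derivatives of $R$ at $0$ are integers that satisfy congruences of Kummer type.

Section \ref{sec.structure} is the heart of the paper. We cancel the poles of $R$
by a product of hyperbolic sines, and show that enough of the congruences survive
to make the Hankel determinants of the product vanish. Playing the size of Hankel
determinants against their divisibility is the method of Borel, P\'olya and Dwork;
see \cite{Dw}, and \cite{De} for a recent use with congruences. A $p$-curvature
argument in the style of \cite{Ka} then shows that all frequencies of $R$ have
rational squares.

In Section \ref{sec.roots} we move from $q=1$ to the other roots of unity. We go
one prime at a time, as Habiro does \cite{Ha1}, after applying Mazur's
regularization of the Bernoulli distributions \cite[Ch.~II]{Ko}. Section
\ref{sec.laplace} completes the proofs of Theorems \ref{thm.1} and \ref{thm.2}.
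Its treatment of irrational points follows an idea of Hardy and Littlewood
\cite{HaL}.

Theorem \ref{thm.3} is proved in Section \ref{sec.progression} by a rounding
argument. Theorem \ref{thm.4} is proved in Section \ref{sec.41} from a recursion
in $N=1/\tau$, whose existence is suggested by the matrix cocycles of
\cite{GZ,GGMW}. The Appendix states the facts about special functions that we
quote.

\subsection{Extensions}

Our argument does not reach transcendental $\beta$, or general singular sets with
$o(r)$ points in $[0,r]$. Theorem \ref{thm.3} shows that $O(r)$ points are too
many. We do not determine which knotted objects are of quadratic type.

\section{A meromorphic function associated to $G(p)$}
\label{sec.R}

In Sections \ref{sec.R}--\ref{sec.laplace} we assume the hypotheses of Theorem
\ref{thm.1}. The letter $\ell$ always denotes a prime.

\subsection{A normalization}
\label{sub.norm}

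Substituting $q^M$ for $q$ changes $F(x)$, $G(p)$ and $S^\med(x)$ into $F(x/M)$,
$MG(Mp)$ and $S^\med(x/M)$. This affects neither the hypotheses nor the
conclusions of Theorems \ref{thm.1} and \ref{thm.2}. If $cM\in\BZ$, then
$q^{cM}\Phi(q^M)\in\calH$, because $q$ is a unit of $\calH$ and $(q)_n$ divides
$\prod_{k\le n}(1-q^{Mk})$. So we assume from now on that $c=0$.

\subsection{The Habiro element as a functional}

Let $\varphi$ be a quasi-polynomial of period $A$ and degree at most $k$. Since
$(1-q^A)^{k+1}$ divides $(q)_n$ for large $n$, there is $\sum b_mq^m\in\BZ[q]$
congruent to $\Phi$ modulo $(1-q^A)^{k+1}$. Put
\begin{equation}
\label{eq.Lambda}
\Lambda(\varphi)=\sum_mb_m\varphi(m).
\end{equation}
This does not depend on the choices, because the $(k+1)$-st difference of
$\varphi$ with step $A$ vanishes. So $\Lambda$ is linear, and $\Lambda(\varphi)$
{\em is an integer combination of values of} $\varphi$. The Taylor series of
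$\Phi$ at a root of unity $\xi$ is
\begin{equation}
\label{eq.taylor}
\Phi(\xi e^{-t})=\sum_{k=0}^\infty\Lambda(m^k\xi^m)\frac{(-t)^k}{k!}.
\end{equation}

\subsection{The function $R(s)$}

Define
$$
R(s)=\sum_{k=0}^\infty\Lambda(m^k)\frac{s^{2k}}{(2k)!}.
$$
We have $\Lambda(m^k)=(-1)^kk!\,a_k$, and the mean of $\cos^{2k}$ is
$4^{-k}\binom{2k}k$. Hence
\begin{equation}
\label{eq.abel}
a_0+\int_0^pG(p')\,dp'=\frac1\pi\int_0^\pi R(2i\sqrt p\cos t)\,dt.
\end{equation}

Choose a finite set $K$ of nonzero algebraic integers that is stable under
$\mathrm{Gal}(\overline\BQ/\BQ)$ and contains an integer multiple of
$\sqrt\beta/2$ for each $\beta$ in Definition \ref{def.quad}. Put
\begin{equation}
\label{eq.sigma}
\sigma(s)=\prod_{\kappa\in K}(e^{\kappa s}-e^{-\kappa s})^J
=\sum_{w\in W}n_we^{ws}.
\end{equation}
Here $W$ is a finite Galois stable set of algebraic integers, and the $n_w$ are
integers which are constant on Galois orbits.

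\begin{lemma}
\label{lem.R}
$R$ is meromorphic on $\BC$. Its poles are the points $s$ for which $-s^2/4$ is a
singularity of $G$, and they lie in $\bigcup_{\kappa\in K}(\pi i/\kappa)\BZ$. The
function $E=\sigma R$ is entire of exponential type.
\end{lemma}

\begin{proof}
The transform on the right of \eqref{eq.abel} preserves constant terms,
intertwines $\frac s2\frac d{ds}$ with $p\frac d{dp}$, and sends
$(1+s^2/4\eta)^{-1}$ to $(1-p/\eta)^{-1/2}$. So it sends the functions
$(1+s^2/4\eta)^{-j}$, $1\le j\le J$, to combinations of the functions
$(1-p/\eta)^{1/2-j}$, $1\le j\le J$, by an invertible triangular matrix
independent of $\eta$. Integrating \eqref{eq.quad} and inverting, we get
$$
R(s)=R_0(s)+\sum_{\eta,j}b_{\eta,j}
\Big(\Big(1+\frac{s^2}{4\eta}\Big)^{-j}-1\Big),
\qquad\sum_{\eta,j}\frac{|b_{\eta,j}|}{|\eta|}<\infty .
$$
The $k$-th Taylor coefficient of $G_0$ is $O(C^k/(2k)!)$ for some $C$, so $R_0$ is
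entire of exponential type. This gives the claims about the poles. They have order
at most $J$, so $E$ is entire.

The bracket is $O(|s|^2/|\eta|)$ if $|s|^2\le|\eta|$. If $|s|^2>|\eta|$ and $s$ is
at distance at least $1$ from both poles, then $|1+s^2/4\eta|\ge1/(4|\eta|)$, and
the bracket is $O((1+|s|)^{2J+2}/|\eta|)$. By the maximum principle in the excluded
discs, $\sigma$ times the bracket is $O(e^{C|s|}/|\eta|)$ everywhere, uniformly in
$\eta$. Summing over $\eta$ finishes the proof.
\end{proof}

\section{Integrality determines the shape of $R(s)$}
\label{sec.structure}

\subsection{Hankel determinants}

\begin{proposition}
\label{prop.hankel}
$E(s)$ is a finite sum $\sum_\theta P_\theta(s)e^{\theta s}$ with
$\theta\in\overline\BQ$ and $P_\theta\in\overline\BQ[s]$.
\end{proposition}

\begin{proof}
The derivatives of $R$ and $\sigma$ at $0$ are integers. So the numbers
$e_k=E^{(k)}(0)$ are integers, and they grow at most exponentially by Lemma
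\ref{lem.R}. Hence the integers $H_n=\det(e_{i+j})_{0\le i,j<n}$ satisfy
$|H_n|\le C^{n^2}$ for some $C$.

Define a linear form $\lambda$ on $\BQ[t]$ by $\lambda(t^k)=e_k$. The identity
$E=\sigma R$ says that
$$
\lambda(P)=\Lambda(P^\sharp),\qquad
P^\sharp(m)=\frac12\sum_{w\in W}n_w\big(P(w+\sqrt m)+P(w-\sqrt m)\big)\in\BQ[m].
$$
For an odd prime $\ell$, consider
$$
Q_\ell(t)=\prod_{w\in W}\big((t-w)^{2\ell}-(t-w)^2\big)\in\BZ[t],
$$
a monic polynomial of degree $h=2\ell|W|$. For $m\in\BZ$ and $w\in W$, the
algebraic integer $Q_\ell(w\pm\sqrt m)$ is divisible by $m^\ell-m$, hence by
$\ell$. So if $P\in Q_\ell^a\,\BZ[t]$, then $2P^\sharp(m)\in\ell^a\BZ$ for all
$m\in\BZ$. By \eqref{eq.Lambda}, $\ell^a$ divides $\lambda(P)$.

For $i=ah+r$ with $0\le r<h$, put $P_i=t^rQ_\ell^a$. This polynomial is monic of
degree $i$, so $H_n=\det(\lambda(P_iP_j))_{0\le i,j<n}$. It follows that
$$
\mathrm{ord}_\ell H_n\ge2\sum_{i<n}\lfloor i/h\rfloor=\frac{n^2}{2\ell|W|}+O(n).
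$$
Suppose that $H_n\ne0$ for infinitely many $n$. Letting $n\to\infty$ along them, we
find that
$$
\frac1{2|W|}\sum_\ell\frac{\log\ell}\ell\le\log C
$$
for every finite set of odd primes. This is impossible, since
$\sum_\ell(\log\ell)/\ell$ diverges. So $H_n=0$ for all large $n$. By Kronecker's
criterion $\sum e_kz^k\in\BQ(z)$. Equivalently, $E$ satisfies a linear differential
equation with constant rational coefficients.
\end{proof}

\subsection{The frequencies of $R(s)$}

Let $\mathbb L\subset\BC$ be a finite Galois extension of $\BQ$ that contains $K$,
the frequencies $\theta$ of $E$ and the coefficients of the $P_\theta$. Fix
$u\in\BC$, neither real nor purely imaginary, with $\Re(u\kappa)\ne0$ for all
$\kappa\in K$. Let $\mathcal S$ be the ring of formal sums
$$
\sum_{\theta\in\mathbb L}r_\theta(s)e^{\theta s},\qquad r_\theta\in\mathbb L[s],
$$
that have finitely many terms in each half-plane $\Re(u\theta)\le\text{const}$.
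Up to a sign and an exponential factor, $\sigma$ equals
\begin{equation}
\label{eq.sigma1}
\sigma_1=\prod_{\kappa\in K}(1-e^{2\kappa's})^J,
\qquad\kappa'=\pm\kappa,\quad\Re(u\kappa')>0.
\end{equation}
So $\sigma$ is invertible in $\mathcal S$. Write
$\tilde R=E/\sigma=\sum r_\theta(s)e^{\theta s}\in\mathcal S$. This series
converges absolutely to $R(s)$ on the ray $-u\BR_{>0}$.

\begin{lemma}
\label{lem.frob}
If $r_\theta\ne0$, then $\theta^2\in\BQ$. Moreover $r_\theta$ is constant for
$\theta\ne0$, and $\deg r_0\le1$.
\end{lemma}

\begin{proof}
Let $D=d/ds$. For $g\in\mathrm{Gal}(\mathbb L/\BQ)$, let $D_g$ be the derivation of
$\mathcal S$ that multiplies $r(s)e^{\theta s}$ by $g(\theta)$. In any commutative
ring with a derivation $\delta$, the relation $\sigma R=E$ implies
\begin{equation}
\label{eq.Xi}
\sigma^3\delta^2R=\Xi_\delta:=\sigma^2\delta^2E-2\sigma\,\delta\sigma\,\delta E
-\sigma E\,\delta^2\sigma+2E(\delta\sigma)^2 .
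\end{equation}

By Chebotarev's theorem there are infinitely many primes $\mathfrak l$ of
$\mathbb L$, over rational primes $\ell$, such that
$\theta^\ell\equiv g(\theta)\bmod\mathfrak l$ for all $\mathfrak l$-integral
$\theta$. We discard the finitely many at which the data of $E$ are not integral.
Consider the ring of series $\sum v_ks^k/k!$ with $\mathfrak l$-integral $v_k$, and
reduce the $v_k$ modulo $\mathfrak l$. The quotient has characteristic $\ell$, so
$D^\ell$ is a derivation of it. This derivation kills $s$ and multiplies
$e^{\theta s}$ by $g(\theta)$. Hence $\Xi_{D^\ell}\equiv\Xi_{D_g}$. Also
$D^{2\ell}R\equiv D^2R$, since $\ell$ divides $\Lambda(m^k(m^\ell-m))$ for all $k$.
By \eqref{eq.Xi},
$$
\Xi_{D_g}\equiv\Xi_{D^\ell}\equiv\sigma^3D^{2\ell}R\equiv\sigma^3D^2R=\Xi_D
\pmod{\mathfrak l}.
$$
The two ends are exponential polynomials that do not depend on $\mathfrak l$. So
they are equal as power series, and therefore also in $\mathcal S$.

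Now \eqref{eq.Xi}, applied in $\mathcal S$, gives $D_g^2\tilde R=D^2\tilde R$. That
is,
$$
g(\theta)^2r_\theta=\theta^2r_\theta+2\theta r_\theta'+r_\theta''.
$$
If $r_\theta\ne0$, comparing leading coefficients gives $g(\theta^2)=\theta^2$ for
all $g$. What remains is $2\theta r'_\theta+r''_\theta=0$, which gives the degrees.
\end{proof}

\subsection{A formula for $R(s)$}

For a quasi-polynomial $\psi$, the series $\rho(z)=\sum_{n\ge1}\psi(n)z^n$ is a
rational function whose poles are roots of unity. It has a pole unless $\psi=0$.
Its expansion at infinity is given by $\rho(1/z)=-\sum_{n\ge0}\psi(-n)z^n$. In
particular $\rho(1/z)=\rho(z)$ when $\psi$ is odd.

\begin{proposition}
\label{prop.structure}
After a substitution $q\mapsto q^M$, we have
\begin{equation}
\label{eq.structure}
R(s)=X(s)+\sum_{d\in\calD}\rho_d(e^{\sqrt d\,s}),\qquad
\rho_d(z)=\sum_{n=1}^\infty\psi_d(n)z^n.
\end{equation}
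Here $\calD$ is a finite set of squarefree integers of either sign, the $\psi_d$ are
nonzero odd quasi-polynomials, and $X(s)=\sum_\theta x_\theta e^{\theta s}$ is a
finite sum with $\theta^2\in\BZ$ and $x_\theta\in\overline\BQ$. The singularities of
$G$ lie in $\pi^2\BQ$, and their signs are exactly the signs that occur in $\calD$.
\end{proposition}

\begin{proof}
The frequencies of $\tilde R$ lie in a finitely generated subgroup of $\mathbb L$.
By Lemma \ref{lem.frob} they also lie on the finitely many lines
$\BQ\sqrt d\subset\mathbb L$, with $d$ squarefree. The substitution
$q\mapsto q^{M}$ replaces $R(s)$ by $R(\sqrt Ms)$. Taking $M$ to be a suitable
square, and rescaling $K$ accordingly, we may assume that the frequencies lie in
$\bigcup_d\BZ\sqrt d$. Choose the square roots so that $\Re(u\sqrt d)>0$.

Write $\sigma_1=\sum n'_we^{ws}$, where $n'_0=1$ by \eqref{eq.sigma1}. Since
$\sigma_1\tilde R$ is a finite sum, $\sum_wn'_w\,r_{n\sqrt d-w}=0$ for large $n$. If
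$w\notin\BZ\sqrt d$, then $n\sqrt d-w$ is never in $\BZ\sqrt d$, and for $d'\ne d$
it is in $\BZ\sqrt{d'}$ for at most one $n$. So for large $n$ only the terms with
$w\in\BZ\sqrt d$ remain. They form a nontrivial linear recursion, and so
$\rho_d(z)=\sum_{n\ge1}r_{n\sqrt d}\,z^n$ is rational. We obtain an identity of
meromorphic functions
$$
R(s)=bs+X(s)+\sum_d\rho_d(e^{\sqrt d\,s}),
$$
with $b$ a constant and $X$ as in the statement.

A pole $z_0\in\BC^*$ of $\rho_d$ gives a progression of poles
$\{s\mid e^{\sqrt d\,s}=z_0\}$, with step $2\pi i/\sqrt d$. Progressions that belong
to different $d$ share at most one point. Thus all but finitely many points of the
progression are poles of $R$. By Lemma \ref{lem.R}, two of them lie in the same
lattice $(\pi i/\kappa)\BZ$. Their difference shows that $\sqrt d/\kappa\in\BQ$, and
then $z_0$ is a root of unity. After moving finitely many terms into $X$, the
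coefficients of $\rho_d$ therefore form a quasi-polynomial $\psi_d$. Let $\calD$ be
the set of $d$ with $\psi_d\ne0$.

Apply the same remark on progressions to $R(s)-R(-s)=0$. It shows that
$\rho_d(z)-\rho_d(1/z)$ has no pole in $\BC^*$. So $\psi_d(n)+\psi_d(-n)$ vanishes
for large $n$, hence for all $n$. Then $2bs+X(s)-X(-s)=0$, which forces $b=0$.

Finally, the term $d$ of \eqref{eq.structure} gives $R$ infinitely many poles, and
its poles lie in $(\pi i/\sqrt d)\BQ$. At such a pole $s\neq0$, the number
$-s^2/(4\pi^2)$ is rational and has the sign of $d$.
\end{proof}

This proves part (a) of Theorem \ref{thm.1}.

\section{From $q=1$ to all roots of unity}
\label{sec.roots}

\subsection{Regularized sums}

For a quasi-polynomial $\psi$, let $\reg\psi(n)\in\overline\BQ$ be the constant term
of the Laurent series of $\sum_{n\ge1}\psi(n)e^{-nt}$ at $t=0$. With the notation of
Proposition \ref{prop.structure}, write $\psi_d(n)=\sum_\nu n^\nu\chi_{d,\nu}(n)$.
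Since $\psi_d$ is odd, $\chi_{d,\nu}$ is odd for even $\nu$ and even for odd $\nu$.
For a quasi-polynomial $\varphi$, define
$$
\Lambda'(\varphi)=\sum_\theta x_\theta\,\varphi(\theta^2)
+\sum_{d,\nu}\Lambda_{d,\nu}(\varphi),\qquad
\Lambda_{d,\nu}(\varphi)=\reg n^\nu\chi_{d,\nu}(n)\varphi(dn^2).
$$
Comparing the coefficients of $s^{2k}$ in \eqref{eq.structure}, we see that
$\Lambda'=\Lambda$ on polynomials.

\begin{proposition}
\label{prop.glue}
$\Lambda'=\Lambda$ on all quasi-polynomials.
\end{proposition}

\begin{proof}
Let $A$ be any common multiple of the periods of the $\chi_{d,\nu}$, and let
$\calQ_A$ be the space of quasi-polynomials of period $A$. Put $a=A+1$, and define
operators on $\calQ_A$ by
$$
(V\varphi)(m)=\varphi(a^2m),\qquad U=\prod_\nu(1-a^{\nu+1}V),
$$
where $\nu$ runs over the exponents that occur in the $\psi_d$. For each $\ell\mid A$
fix an $\ell$-adic absolute value on $\overline\BQ$, and let
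$\|\varphi\|_\ell=\sup_{m\in\BZ}|\varphi(m)|_\ell$. The operator $V$ does not
increase this norm, and $\Lambda$ is bounded for it by \eqref{eq.Lambda}.

{\em Step 1: $\Lambda'\circ U$ is bounded for $\|\cdot\|_\ell$.} It is enough to
bound $\Lambda_{d,\nu}\circ(1-a^{\nu+1}V)$. Put
$\psi(n)=n^\nu\chi_{d,\nu}(n)\varphi(dn^2)\in\calQ_A$. Since $a\equiv1\bmod A$, and a
constant term is unchanged when $t$ is rescaled,
$$
\Lambda_{d,\nu}\big((1-a^{\nu+1}V)\varphi\big)=\reg\psi(n)-a\reg\psi(an)
=-\sum_{\zeta^a=1,\ \zeta\ne1}\reg\zeta^n\psi(n).
$$
Each such $\zeta$ has $\zeta^A\ne1$, so $\sum\zeta^n\psi(n)e^{-nt}$ is regular at
$t=0$. Splitting off its first $h=A\ell^e$ terms gives
$$
\reg\zeta^n\psi(n)=\sum_{n=1}^h\zeta^n\psi(n)+\zeta^h\reg\zeta^n\psi(n+h).
$$
Now $\psi(n+h)-\psi(n)$ is a finite sum $\sum_{j\ge1}h^j\psi^{[j]}(n)$, where the
$\psi^{[j]}\in\calQ_A$ do not depend on $e$. Its contribution tends to $0$
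$\ell$-adically as $e\to\infty$. Also $|1-\zeta^h|_\ell=1$, because $\zeta^h$ is a
nontrivial root of unity of order prime to $\ell$. Hence
$|\reg\zeta^n\psi(n)|_\ell\le\|\psi\|_\ell\le\|\chi_{d,\nu}\|_\ell\|\varphi\|_\ell$.

{\em Step 2: $\Delta=(\Lambda'-\Lambda)\circ U$ vanishes on $\calQ_A$.} It vanishes
on $\calQ_1$, since $U$ preserves polynomials. Suppose that it vanishes on
$\calQ_{A'}$, where $A'\ell^e\mid A$ and $\ell\nmid A'$. The space $\calQ_{A'\ell^e}$
is spanned by products of an element of $\calQ_{A'}$ with the indicator function of a
class modulo $\ell^e$. By Mahler's theorem such an indicator is a limit of polynomials
in $\BQ[m]$ for $\|\cdot\|_\ell$. As $\Delta$ is bounded, it vanishes on
$\calQ_{A'\ell^e}$. We conclude by induction on the prime factors of $A$.

{\em Step 3.} The functions $m^k\xi^m$ with $\xi^A=1$ span $\calQ_A$. They are
eigenvectors of $U$, with eigenvalues $\prod_\nu(1-a^{\nu+1+2k})\ne0$. So
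$\Lambda'=\Lambda$ on $\calQ_A$.
\end{proof}

\subsection{The polar terms vanish}

For a root of unity $\xi$, let $\mu_{d,\nu}(\xi)$ be the mean value of the periodic
function $\chi_{d,\nu}(n)\xi^{dn^2}$.

\begin{proposition}
\label{prop.polar}
For all $\xi$ and $\nu$, we have
$\sum_{d>0}d^{-(\nu+1)/2}\mu_{d,\nu}(\xi)=0$.
\end{proposition}

\begin{proof}
For even $\nu$, each mean vanishes by parity. Let $\nu=2j-1$. Take a large prime
$\ell$, fix an $\ell$-adic absolute value on $\overline\BQ$, and put
$k=(\ell-1)/2-j$. By Proposition \ref{prop.glue} and \eqref{eq.Lambda},
$\Lambda'(m^k\xi^m)$ is an algebraic integer.

If $\chi$ has period $A$ and mean zero, then $\sum_{n\ge1}\chi(n)z^n$ is a polynomial
divided by $1+z+\dots+z^{A-1}$. So for large $\ell$, all the numbers
$\reg n^N\chi(n)$, $N\ge0$, are $\ell$-integral. The contribution of $X$ is
$\ell$-integral too. Since $\reg n^N=-B_{N+1}/(N+1)$ for $N\geq 1$, it follows that
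$$
\sum_{\nu'\text{ odd}}\frac{B_{\ell-1+\nu'-\nu}}{\ell-1+\nu'-\nu}
\sum_{d\in\calD}d^k\mu_{d,\nu'}(\xi)
$$
is $\ell$-integral. The indices $\ell-1+\nu'-\nu$ are even and at bounded distance
from $\ell-1$, so they are prime to $\ell$. By the theorem of von Staudt and Clausen,
the Bernoulli number has valuation $-1$ if $\nu'=\nu$ and is $\ell$-integral
otherwise. Therefore $|\sum_dd^k\mu_{d,\nu}(\xi)|_\ell<1$.

Let $P=4\prod_{d\in\calD}|d|$. By quadratic reciprocity, $d^k\equiv d^{-j}\bmod\ell$
if $\ell\equiv1\bmod P$, and $d^k\equiv\mathrm{sgn}(d)\,d^{-j}\bmod\ell$ if
$\ell\equiv-1\bmod P$. Both classes contain infinitely many primes. So the two
algebraic numbers
$$
\sum_dd^{-j}\mu_{d,\nu}(\xi),\qquad\sum_d\mathrm{sgn}(d)\,d^{-j}\mu_{d,\nu}(\xi)
$$
each have positive valuation at infinitely many places, and must vanish. Add them.
\end{proof}

\section{The median sum and its boundary values}
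\label{sec.laplace}

\subsection{A formula for the median sum}

Split \eqref{eq.structure} as $R=R_++R_-$, where $R_-$ is the sum of the terms with
$d<0$. Both parts are even, and we may take $\sqrt d>0$ for $d>0$. The principal part
of $R_+$ at $0$ is
$$
\sum_\nu\nu!\,(-s)^{-\nu-1}\sum_{d>0}d^{-(\nu+1)/2}\mu_{d,\nu}(1),
$$
which vanishes by Proposition \ref{prop.polar}. So $R_+$ and $R_-$ are both regular
at $0$. The poles of $R_+(iy)$ are real, and those of $R_-(iy)$ are imaginary. Put
\begin{align*}
\Theta&=\sum_\theta x_\theta q^{\theta^2}
+\sum_{d>0}\sum_{n=1}^\infty\psi_d(n)q^{dn^2},\\
T&=\sqrt{\frac x{4\pi}}\int_\BR e^{-xy^2/4}R_-(iy)\,dy.
\end{align*}

\begin{proposition}
\label{prop.median}
For $\Re(x)>0$ we have $S^\med=\Theta+T$.
\end{proposition}

\begin{proof}
The singularities of $G$ are real, so $S^\pm$ can be computed along the rays
$\arg p=\pm2\ve$ for small $\ve>0$. Integrate by parts, insert \eqref{eq.abel}, and
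regard $(2\sqrt{|p|},t)$ as polar coordinates in the plane. Performing one of the two
resulting Gaussian integrals gives
$$
S^\pm(x)=\sqrt{\frac x{4\pi}}\int_{e^{\pm i\ve}\BR}e^{-xy^2/4}R(iy)\,dy.
$$
For $R_-$, both lines can be turned back to $\BR$, and this yields $T$. Since $R_+$
is even, the half-sum of its two integrals is the integral along the two rays
$\arg y=\pi-\ve$ and $\arg y=\ve$, from left to right. We move this contour to
$\BR+i$. There the series for $\rho_d(e^{i\sqrt d\,y})$ converge uniformly, and each
exponential $e^{i\theta y}$ integrates to $e^{-\theta^2/x}=q^{\theta^2}$.
\end{proof}

\subsection{Rational points}

By \eqref{eq.mellin} and Proposition \ref{prop.polar}, $\Theta$ has an asymptotic
expansion without polar terms at every root of unity $\xi$. With $q=\xi e^{-t}$ and
$t\to0$ nontangentially, it reads
\begin{equation}
\label{eq.Thetaas}
\Theta\sim\sum_{k=0}^\infty\Lambda'_+(m^k\xi^m)\frac{(-t)^k}{k!},
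\end{equation}
where $\Lambda'_+$ is $\Lambda'$ with the terms $d<0$ left out.

\begin{proof}[Proof of Theorem \ref{thm.1}(b),(c) and Theorem \ref{thm.2}(a),(b)]
The function $R_-(iy)$ is bounded on closed sectors that avoid the imaginary
directions. Rotating the contour, we see that $T$ is analytic for $|\arg x|<\pi$.
Together with \eqref{eq.Thetaas}, this proves Theorem \ref{thm.1}(b).

If $G$ has no negative singularity, then $\calD$ has no negative element. So $T=0$
and $\Lambda'_+=\Lambda'=\Lambda$. Proposition \ref{prop.median} is then Theorem
\ref{thm.2}(a). Comparing \eqref{eq.Thetaas} with \eqref{eq.taylor} gives Theorem
\ref{thm.2}(b), and in particular \eqref{eq.limit}.

Conversely, assume \eqref{eq.limit}, and regard $T$ as a function of $\tau$, analytic
off the ray $i\BR_{\le0}$. The values $\Phi(\e(\a))$ and the limits of $\Theta$ have
period $1$ in $\a$. Hence $T(\a+1)=T(\a)$ for positive rational $\a$. By analytic
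continuation $T(\tau)=T(\tau+1)$ in the upper half-plane, and the right side is
analytic at $\tau=0$. So the asymptotic series of $T$ as $x\to+\infty$, namely
$$
\sum_{k=0}^\infty\frac{(-1)^kR_-^{(2k)}(0)}{k!}\,x^{-k},
$$
has a positive radius of convergence. Then $R_-$ is entire, and $G$ has no negative
singularity.
\end{proof}

\begin{example}
For $\Phi=f$ and $c=1/24$, before any normalization, the generating function of
Glaisher's numbers in \cite{Za} gives, with $v=y/\sqrt{24}$ and $\Im(y)>0$,
$$
R(iy)=\frac d{dv}\,\frac{\sin2v}{2\cos3v}
=-\frac12\sum_{n=1}^\infty\Big(\frac{12}n\Big)n\,e^{inv}.
$$
Thus $S^\med=-\frac12\sum(\frac{12}n)\,n\,q^{n^2/24}$, and Theorem \ref{thm.2}(b) is
Zagier's identity.
\end{example}

\subsection{Irrational points}

\begin{proof}[Proof of Theorem \ref{thm.2}(c)]
Here $\calD$ is nonempty and consists of positive integers. Suppose that
$\Theta_1(\tau)=\sum_{d,n}\psi_d(n)\e(dn^2\tau)$ is bounded in a Stolz angle at an
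irrational $\a$. By Cauchy's estimate $\Theta_1'(\a+it)=O(1/t)$. The half-derivative
$$
\vartheta(\tau)=\sum_{d\in\calD}\sum_{n\ge1}\sqrt d\,n\,\psi_d(n)\e(dn^2\tau)
$$
is a constant multiple of $\int_0^\infty\Theta_1'(\tau+iv)v^{-1/2}dv$. Therefore
\begin{equation}
\label{eq.half}
\vartheta(\a+it)=O(t^{-1/2}).
\end{equation}

Write $\nu+1=2j_\nu+\epsilon_\nu$ with $\epsilon_\nu\in\{0,1\}$. The function
$n^{\epsilon_\nu}\chi_{d,\nu}(n)$ is even, so
$\vartheta=\sum_\nu f_\nu^{(j_\nu)}$, where
$$
f_\nu(\tau)=\frac12\sum_{d\in\calD}\frac{\sqrt d}{(2\pi id)^{j_\nu}}
\sum_{n\in\BZ}n^{\epsilon_\nu}\chi_{d,\nu}(n)\e(dn^2\tau).
$$
By Appendix \ref{app.theta}, $f_\nu$ is modular of weight $h_\nu=\epsilon_\nu+1/2$ on
a finite index subgroup $\Gamma\subset\mathrm{SL}_2(\BZ)$. Not all $f_\nu$ vanish,
since different $d$ give disjoint sets of positive exponents.

There are infinitely many reduced fractions $u/v$ with $|\a-u/v|<v^{-2}$. An element
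of $\mathrm{SL}_2(\BZ)$ with bottom row $(v,-u)$ moves $\a+iv^{-2}$ to a point with
imaginary part in $[1/2,1]$. So there is a sequence $t_n\to0$ for which the map
$z\mapsto\a+t_nz$ factors as $\gamma_ng_n$, with $\gamma_n\in\Gamma$ and $g_n\to g$
in $\mathrm{SL}_2(\BR)$. Along a subsequence, each $t_n^{h_\nu/2}f_\nu(\a+t_nz)$
converges locally uniformly to a unimodular multiple of $(f_\nu|_{h_\nu}g)(z)$.

Note that $j_\nu+h_\nu/2=(2\nu+3)/4$. Let $\nu$ be maximal with $f_\nu\ne0$, and put
$f^*=f_\nu|_{h_\nu}g$. Then $t_n^{(2\nu+3)/4}\vartheta(\a+t_nz)$ converges to a
unimodular multiple of the $j_\nu$-th derivative of $f^*$. Since $(2\nu+3)/4>1/2$,
the limit vanishes on the imaginary axis by \eqref{eq.half}. So $f^*$ is a
polynomial, and $\Im(z)^{h_\nu/2}|f^*(z)|$ tends to $0$ at every real point. But this
function is invariant under $g^{-1}\Gamma g$, each of whose orbits accumulates at
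every real point. Hence $f^*=0$, a contradiction.
\end{proof}

\section{Singularities along an arithmetic progression}
\label{sec.progression}

\begin{proof}[Proof of Theorem \ref{thm.3}]
Put $\eta=\pi^2/120$, so that $2e\eta<1/2$. For a summable sequence
$\mathbf c=(c_n)$, the series without constant term whose Borel transform is
$\sum c_n(1-p/(n\eta))^{-3/2}$ is
$$
F_{\mathbf c}(x)=\sum_{j=0}^\infty\frac{(3/2)_j}{\eta^j}
\Big(\sum_nc_nn^{-j}\Big)x^{-j-1},
\qquad (3/2)_j=\tfrac32\cdot\tfrac52\cdots\tfrac{2j+1}2 .
$$
For $k\ge1$ define $\mathbf c^{(k)}$, supported on $n\le k$, by
$$
c_n^{(k)}=\frac{\eta^{k-1}}{(3/2)_{k-1}}
\prod_{i\le k,\ i\ne n}\Big(\frac1n-\frac1i\Big)^{-1}.
$$
The products are the weights of the divided difference at $1,1/2,\dots,1/k$. Hence
$F_{\mathbf c^{(k)}}=x^{-k}+O(x^{-k-1})$. The $n$-th product has modulus
$n^{k-1}\binom kn$, and $(3/2)_{k-1}\ge(k-1)!$. So
$$
\sum_n|c_n^{(k)}|\le\frac{\eta^{k-1}2^kk^{k-1}}{(k-1)!}
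\le2e(2e\eta)^{k-1}=O(2^{-k}).
$$

Let $m=m(k)$ be the largest integer with $m!\le k$, and put $f_k=(1-q)^{k-m}(q)_m$.
Then $f_k=m!\,x^{-k}+O(x^{-k-1})$. Since $m(k)\to\infty$, every series $\sum n_kf_k$
with $n_k\in\BZ$ converges in $\calH$. Let $c_n^{(0)}=n^{-3/2}$. Matching the
coefficients of $x^{-k}$ one after another, we find integers $n_k$ and real numbers
$s_k\in[0,k)$ with
$$
F_{\mathbf c^{(0)}}+\sum_{k\ge1}s_kF_{\mathbf c^{(k)}}=\sum_{k\ge1}n_kf_k.
$$
Let $\Phi=\sum n_kf_k\in\calH$. Its series is $F_{\mathbf c}$, where
$\mathbf c=\mathbf c^{(0)}+\sum s_k\mathbf c^{(k)}$ satisfies
$c_n=n^{-3/2}+O(n2^{-n})$.

By Hankel's formula, $S^+-S^-$ is a nonzero constant times
$$
x^{1/2}\sum_nc_nn^{3/2}e^{-n\eta x}=x^{1/2}\Big(\frac1{e^{\eta x}-1}+O(1)\Big)
\qquad(\Re(x)>0).
$$
This tends to infinity at $x=2\pi i/\eta$, which is the point $\a=1/480$. On the
other hand $S^-$ is analytic there, as we see by integrating along $\arg p=-\pi/4$.
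So $S^\med=S^-+(S^+-S^-)/2$ tends to infinity.
\end{proof}

\section{The figure-eight knot}
\label{sec.41}

\subsection{Laplace integrals are admissible}
\label{sub.adm}

Let $\gamma$ be a path from $0$ to $+\infty$ that is the graph of a Lipschitz function
bounded by $1$. Suppose that $G$ continues along $\gamma$ with at most exponential
growth. Then $a_0+\int_\gamma e^{-xp}G(p)\,dp$ satisfies (S1). In the Borel plane, a
shift of $x$ is multiplication by an exponential. Multiplication by a convergent series
in $1/x$ is a multiple of the identity plus convolution with an entire function of
exponential type. Both operations continue along $\gamma$. By the theorems of Fubini
and Cauchy, the Laplace integral along $\gamma$ turns them back into the original
operations for large $\Re(x)$. This gives (S2).

Both properties pass to finite linear combinations with weights of sum $1$. So any such
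combination that continues to $\Re(x)>0$ is admissible. This includes the median sum
whenever it exists as Conjecture \ref{conj.1}(b) requires.

\subsection{A recursion with convergent coefficients}

Put $r(z)=4\sin^2\pi z$ and $t_n(\tau)=\prod_{k=1}^nr(k\tau)=O(\tau^{2n})$. If $g(z)$
is analytic in $(z,\tau)$ near $(0,0)$, define
$$
\langle g\rangle=\sum_{n=1}^\infty t_{n-1}(\tau)\,g(n\tau)\in\BC[[\tau]],
\qquad Y_m=\langle\e(mz)\rangle .
$$
Thus $Y_0$ is the series $F$ of $\Phi_{4_1}$. Telescoping gives
\begin{equation}
\label{eq.tele}
\langle r(z)g(z+\tau)-g(z)\rangle=-g(\tau).
\end{equation}
For $g=1$, this says $Y_{-1}=1+Y_0-Y_1$.

\begin{proposition}
\label{prop.rec}
The vector $Y=(1,Y_0,Y_1)^t$ satisfies $Y(\tau/(1+\tau))=\mathbf M(\tau)Y(\tau)$,
where the matrix $\mathbf M$ is analytic at $\tau=0$ and has first row $(1,0,0)$.
\end{proposition}

\begin{proof}
Let $\omega=1+\tau$ with $|\tau|$ small, and let $\ds$ be the double sine function of
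Appendix \ref{app.sine}. For $m\in\{0,1\}$, put
$$
g(z)=\frac{\ds(z+1)^2}{\ds(\tau+1)^2}\,\e(mz/\omega).
$$
By \eqref{eq.sine},
\begin{equation}
\label{eq.gshift}
r(z)g(z+\omega)=g(z),\qquad r(z)g(z+\tau)=r(z/\omega)\,\e(m\tau/\omega)\,g(z).
\end{equation}
The second equation gives
$t_{n-1}(\tau)g(n\tau)=t_{n-1}(\tau/\omega)\e(mn\tau/\omega)$ by induction on $n$. So
$Y_m(\tau/\omega)=\langle g\rangle$.

Let $u(z)=\Re(z)-|\Im(z)|$, and let $C_a$ be the contour $u=a$, oriented upwards. The
function $g$ is analytic in $u<3/4$. By \eqref{eq.sineas} it has Gaussian decay along
$C_a$, locally uniformly in $a$ and $\tau$. For $u(z)<3/4$, define
$$
\phi(z)=\frac i2\int_{C_a}\cot\pi(w-z)\,g(w)\,dw,
\qquad u(z)<a<\min(u(z)+1,3/4).
$$
This is independent of $a$ and analytic in $(z,\tau)$. Taking $a=u(z)+1/8$ shows that
$\phi$ is bounded on $-1\le u\le1/2$. The residue at $w=z$ gives
$\phi(z)-\phi(z-1)=-g(z)$. On $u<1/2$, put
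$$
P(z)=g(z)+\phi(z)-r(z)\phi(z+\tau).
$$
By the first equation of \eqref{eq.gshift},
$$
P(z)-P(z-1)=r(z)g(z+\tau)-g(z-1)=0.
$$
So $P$ extends to an entire function of period $1$. On the fundamental domain
$-3/4\le u\le1/4$ it is $O(e^{2\pi|\Im(z)|})$. Therefore
$P(z)=\sum_{|j|\le1}P_j(\tau)\e(jz)$, with each $P_j$ analytic at $0$. By
\eqref{eq.tele},
$$
Y_m(\tau/\omega)=\langle g\rangle=\sum_{|j|\le1}P_j(\tau)Y_j(\tau)-\phi(\tau).
$$
Eliminating $Y_{-1}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm.4}}

We use the variable $N=1/\tau=-2\pi ix$, and regard all functions as functions of $N$.
The half-plane $\Re(x)>0$ becomes $\Im(N)<0$. Proposition \ref{prop.rec} reads
$Y(N+1)=\mathbf M(N)Y(N)$, with $\mathbf M$ analytic at infinity. Let $(m_0,m_1,m_2)$
be the second row of $\mathbf M$, and let $S$ be an admissible sum.

If $m_2$ vanishes identically, put $y=(1,S)^t$ and replace $\mathbf M$ by its upper
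left $2\times2$ block. Otherwise put $y=(1,S,S_1)^t$, where
$$
S_1(N)=\frac{S(N+1)-m_0(N)-m_1(N)S(N)}{m_2(N)}.
$$
In the second case, eliminating $Y_1$ in the same way turns the third row of the system
into a relation of the kind considered in (S2). So in both cases (S2) and analytic
continuation give
\begin{equation}
\label{eq.ysys}
y(N+1)=\mathbf M(N)y(N)\quad\text{on}\quad\Omega=\{\Re(N)>N_0,\ \Im(N)<0\},
\end{equation}
for $N_0$ large.

Choose $\rho$ with $1<2\pi\log\rho<2$ that is not the modulus of an eigenvalue of
$\mathbf M(\infty)$. By (S1), if $\Im(N)$ is sufficiently negative, then
\begin{equation}
\label{eq.slow}
y(N+k)=O(\rho^k)\qquad(k\to\infty).
\end{equation}
We carry this bound to the boundary by Perron's method. Let $\pi_<$ be the spectral
projection of $\mathbf M(\infty)$ for the eigenvalues of modulus less than $\rho$. Let
$\mathcal B$ be the Banach space of vector sequences $(v_k)_{k\ge0}$ with
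$\sup\rho^{-k}|v_k|<\infty$. Consider
$$
\mathcal T_N:\mathcal B\to\mathrm{im}(\pi_<)\oplus\mathcal B,\qquad
(v_k)\mapsto\big(\pi_<v_0,\ (v_{k+1}-\mathbf M(N+k)v_k)_{k\ge0}\big).
$$
The operator $\mathcal T_\infty$ is invertible: one solves forwards on the image of
$\pi_<$, and backwards from infinity on its kernel. So, after increasing $N_0$, the
operator $\mathcal T_N$ has an inverse that is analytic on the whole half-plane
$\Re(N)>N_0$. Let $\Pi(N)v$ be the zeroth term of $\mathcal T_N^{-1}(\pi_<v,0)$. Then
$\Pi(N)v=v$ if and only if the solution of $v_{k+1}=\mathbf M(N+k)v_k$ with $v_0=v$ is
$O(\rho^k)$. By \eqref{eq.slow}, the identity
\begin{equation}
\label{eq.Pi}
\Pi(N)y(N)=y(N)
\end{equation}
holds on an open subset of $\Omega$, and hence on all of $\Omega$.

Suppose now that $S$ has finite radial limits at all large integers $N$. Then so does
$y$, and the limits satisfy \eqref{eq.ysys} and \eqref{eq.Pi}. Hence they are
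$O(\rho^N)$. On the other hand, all $t_n(1/N)$ are nonnegative, so
$$
\Phi_{4_1}(\e(1/N))\ge t_{\lfloor5N/6\rfloor}(1/N)
=\exp\Big(N\int_0^{5/6}\log r(z)\,dz+o(N)\Big).
$$
The integral equals $\mathrm{Vol}(4_1)/(2\pi)$, where $\mathrm{Vol}(4_1)=2.0298\ldots$
exceeds $2\pi\log\rho$. So for all large $N$ the radial limit of $S$ has modulus less
than $\Phi_{4_1}(\e(1/N))$. This proves Theorem \ref{thm.4}. \qed

\appendix

\section{Facts about theta series and the double sine}

\subsection{Theta series}
\label{app.theta}

Let $\chi$ be periodic with mean $\mu$, and let $\nu\ge0$ be an integer. As $t\to0$ in
$|\arg t|\le\pi/2-\ve$,
\begin{equation}
\label{eq.mellin}
\sum_{n=1}^\infty n^\nu\chi(n)e^{-n^2t}\sim
\frac\mu2\,\Gamma\Big(\frac{\nu+1}2\Big)t^{-(\nu+1)/2}
+\sum_{k=0}^\infty L(-2k-\nu,\chi)\frac{(-t)^k}{k!}.
\end{equation}
Moreover $L(-N,\chi)=\reg n^N\chi(n)$ for $N\ge0$. Both statements follow from the
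Mellin transform; see \cite{LZ} and \cite[Thm.~2]{HLSS}.

Let $\epsilon\in\{0,1\}$ and let $d$ be a positive integer. The series
$\sum_{n\in\BZ}n^\epsilon\chi(n)\e(dn^2\tau)$ is a modular form of weight
$\epsilon+1/2$, with the theta multiplier, on a congruence subgroup; see
\cite[Sec.~2]{Sh}.

\subsection{The double sine}
\label{app.sine}

For $\omega$ near $1$, the double sine function $\ds(z)=S_2(z\,|\,1,\omega)$ is
meromorphic in $(z,\omega)$. Its zeros are at $-j-k\omega$ with integers $j,k\ge0$, and
its poles are at $j+k\omega$ with integers $j,k\ge1$. It satisfies
\begin{equation}
\label{eq.sine}
\ds(z+1)=\frac{\ds(z)}{2\sin(\pi z/\omega)},\qquad
\ds(z+\omega)=\frac{\ds(z)}{2\sin\pi z}.
\end{equation}
As $z\to\infty$ with $\pi/6\le\pm\arg z\le5\pi/6$, we have, uniformly for $\omega$
near $1$,
\begin{equation}
\label{eq.sineas}
\ds(z)^2=\exp\big(\pm\pi iz^2/\omega+O(|z|)\big).
\end{equation}
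See \cite[App.~A]{KLS}.

\end{document}
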